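\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\eps}{\varepsilon}
\newcommand{\DD}{\mathcal D}
\newcommand{\EE}{\mathcal E}
\newcommand{\FF}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\MM}{\mathcal M}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\RR}{\mathcal R}
\newcommand{\Seed}{\mathcal S}
\newcommand{\TT}{\mathcal T}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Sign-embeddings and $G_\delta$-embeddings of $L_1$]
{Sign-embeddability of $L_1$ does not imply $G_\delta$-embeddability}
\author{Claude}
\date{Autonomous unpublished manuscript}

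\begin{abstract}
We construct a separable Banach space into which $L_1$ sign-embeds but
does not $G_\delta$-embed. In particular, $L_1$ does not semi-embed
into this space. This answers a question that goes back to Rosenthal's
work on weak embeddings of $L_1$.
\end{abstract}

\maketitle

\section{Introduction}

A theorem of H.~P.~Rosenthal \cite{Ros84} shows that an operator on
$L_1=L_1[0,1]$ which is bounded from below on the functions with values
$0,\pm1$ is an isomorphism on some subspace $L_1(A)$, $|A|>0$. For
general range spaces one has to distinguish several weak notions of
embedding, due respectively to Lotz, Peck and Porta \cite{LPP},
Bourgain and Rosenthal \cite{BR83}, and Rosenthal \cite{Ros81,Ros83}.

\begin{definition}
An injective operator $T\colon L_1\to X$ is called
\begin{itemize}
\item[(a)] a \emph{semi-embedding} if the image of the closed unit ball
is closed;
\item[(b)] a \emph{$G_\delta$-embedding} if the image of every closed
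bounded set is a $G_\delta$-set;
\item[(c)] a \emph{sign-embedding} if, for some $\delta>0$,
$\|Tf\|\ge\delta\|f\|_1$ whenever $f$ takes only the values $0,\pm1$.
\end{itemize}
\end{definition}

For the existence of such operators from $L_1$ into a given space $X$
one has
\[
\text{isomorphic embedding}\Rightarrow\text{semi-embedding}\Rightarrow
G_\delta\text{-embedding}\Rightarrow\text{sign-embedding}.
\]
The second implication is from \cite{BR83}, and the third is due to
Ghoussoub and Rosenthal \cite{GR}. In his solution of the three-space
problem for $L_1$, Talagrand \cite{Tal} found spaces that admit a
semi-embedding of $L_1$ without containing $L_1$. So the first arrow
cannot be reversed. This left open a question going back to Rosenthal:
if $L_1$ sign-embeds into $X$, must it $G_\delta$-embed, or even
semi-embed, into $X$? We refer to \cite{MP} and \cite[Chapter~8]{PR}
for this circle of problems and for examples comparing the three
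properties for individual operators; see also the survey \cite{Ran}.

We show that the answer is negative. There is a separable space $X$ into
which $L_1$ sign-embeds, although no injective operator
$R\colon L_1\to X$ has an inverse with a point of continuity relative to
the image of the set of probability densities (Theorem~\ref{main} and
Corollary~\ref{cor}).

The proof uses the narrow operators of Plichko and Popov \cite{PP} and
the hereditary version of this notion due to Kadets, Kalton and Werner
\cite{KKW}. Subsets of $[0,1]$ are assumed to be Borel.

\begin{definition}
A \emph{sign on $A$} is a function $h$ with $|h|=\chi_A$ and $\int h=0$.
An operator $T\colon L_1\to X$ is \emph{narrow} if every set of positive
measure carries signs $h$ with $\|Th\|$ arbitrarily small. It is
\emph{hereditarily narrow} if these signs can be chosen measurable with
respect to any prescribed nonatomic $\sigma$-algebra on that set.
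\end{definition}

We need two facts from \cite[Lemma~2.3 and Proposition~2.5]{KKW}.
\begin{itemize}
\item[(N1)] If $T$ is narrow, $|A|>0$ and $\eps>0$, there is a nonatomic
$\sigma$-algebra $\Sigma_1$ on $A$ such that $\|Tf\|\le\eps\|f\|_1$ for
all $f\in L_1(A,\Sigma_1)$ of mean zero.
\item[(N2)] The sum of a narrow and a hereditarily narrow operator is
narrow.
\end{itemize}

Our space is a completion of $L_1$ over the Cantor group. In it, certain
averages of highly concentrated densities are close to the constant
function~$1$. These averages resemble Roberts' needle points \cite{Rob}
and their use in \cite{BR80}, and they are coded by the method of Maurey
and Rosenthal \cite{MR}. The completion also contains singular measures,
which give rise to additional operators from $L_1$, and much of the work
goes into showing that these are narrow.

Section~2 contains three martingale estimates. In Section~3 we correct an
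arbitrary bounded function on a small set so that it hardly distinguishes
the coded averages from~$1$. Section~4 describes how the corrected
functions act on singular measures. In Section~5 we define $X$ and lift
operators $L_1\to X$ to the space of measures, and Section~6 contains the
main theorem.

All scalars are real.

\section{Arrays of independent sets}

Let $\Delta=\{-1,1\}^{\mathbb N}$ with its Haar probability $\mu$, and let
$\MM\supset L_1(\mu)$ be the space of finite signed Borel measures on
$\Delta$. Write $\FF_n$ for the algebra generated by the first $n$
coordinates, $\DD_n$ for the space of $\FF_n$-measurable functions, and
$\DD=\bigcup_n\DD_n$. For $y\in\MM$, let $E_ny\in\DD_n$ be the density of
$y|_{\FF_n}$ with respect to $\mu$. On functions this is the conditional
expectation, and we put $E_\infty f=f$. Norms of functions on $\Delta$
refer to $\mu$ unless another measure is indicated.

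For $c\ge1$ put $p_c=2^{-c}$. Choose powers of two $1=L_0<L_1<\dots$ such
that
\[
a_c=(p_cL_c)^{-1/2}\quad\text{satisfies}\quad a_cL_{c-1}\le2^{-c}.
\]
When $c$ is fixed we write $p,L,a$.

\begin{definition}
Let $\nu$ be a probability on $\Delta$. A \emph{$\nu$-array of type $c$}
consists of integers $0\le n_0<\dots<n_L$ and Borel sets $B_1,\dots,B_L$
such that
\[
\nu(B_l\cap G)=p\,\nu(G)\qquad(G\in\GG_{l-1}),
\]
where $\GG_l$ is the finite algebra generated by $\FF_{n_l}$ and
$B_1,\dots,B_l$. The array \emph{starts} at $n_0$ and \emph{ends} at $n_L$.
It is \emph{dyadic} if $\nu=\mu$ and $B_l\in\FF_{n_l}$ for all $l$. A
\emph{multiplier sequence} consists of $\GG_{l-1}$-measurable functions
$m_l$ with $|m_l|\le1$.
\end{definition}

Given an array, put $d_l=E_{n_l}-E_{n_{l-1}}$ and $x_l=a(\chi_{B_l}-p)$.
Under $\nu$ the function $x_l$ has mean zero, is independent of
$\GG_{l-1}$, and satisfies
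\begin{equation}\label{moments}
|x_l|\le a,\qquad \frac1{2L}\le\int x_l^2\,d\nu\le\frac1L,\qquad
\int|x_l|\,d\nu\le2\sqrt{p/L}.
\end{equation}

Our first lemma produces concentrated densities which are almost
uncorrelated as soon as their types differ.

\begin{lemma}\label{density}
For $0<\delta<1$ there are $\lambda,D\ge1$ and an integer $c_*$ such that,
for every dyadic array of type $c\ge c_*$, the function
$g=\prod_l(1+\lambda x_l)$ satisfies
\[
g\ge0,\qquad E_{n_0}g=1,\qquad\|g\|_2\le D,\qquad
\int_{\{g\le1/\delta\}}g\,d\mu\le\delta .
\]
If $g'$ comes from a dyadic array of a different type $c'\ge c_*$ starting
at $n_0'$, and $m\in\DD_{n_0}$, $m'\in\DD_{n_0'}$ are bounded by $1$, then
\begin{equation}\label{orth}
\Bigl|\int m(g-1)\,m'(g'-1)\,d\mu\Bigr|\le\delta .
\end{equation}
\end{lemma}

\begin{proof}
Choose $\lambda\ge1$ with $e^{-\lambda^2/32}\le\delta^{3/2}$, and require
$\lambda a_c\le1/2$ for $c\ge c_*$. For $|u|\le1/2$ we have
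$(1+u)^4\le1+4u+9u^2$ and $\sqrt{1+u}\le1+u/2-u^2/16$. Hence all partial
products have $L_4$-norm at most $D=e^{9\lambda^2/4}$, and
$\int\sqrt g\,d\mu\le\delta^{3/2}$. This gives the assertions about $g$.

Suppose $c<c'$. Write $m(g-1)=\sum_lu_l$ and $m'(g'-1)=\sum_ju_j'$, where
$u_l=m\lambda x_l\prod_{i<l}(1+\lambda x_i)$ and similarly for $u'_j$. By
independence, $\|u_l\|_{4/3}\le2\lambda Dp^{1/4}L^{-1/2}$. Let $J_l$ be the
set of $j$ for which $(n'_{j-1},n'_j]$ meets $(n_{l-1},n_l]$. Then $u_l$ is
orthogonal to $u_j'$ for $j\notin J_l$, and $\sum_l|J_l|\le L+L'\le2L'$.
The Burkholder--Rosenthal inequality \cite[Theorem~21.1]{Bur} gives, with
an absolute constant $K$ and all sums over $j\in J_l$,
\begin{align*}
\Bigl\|\sum u_j'\Bigr\|_4
&\le K\Bigl\|\sum E_{n'_{j-1}}(u_j'^{\,2})\Bigr\|_2^{1/2}
+K\Bigl(\sum\|u_j'\|_4^4\Bigr)^{1/4}\\
&\le K\lambda D\bigl(\sqrt{|J_l|/L'}+\sqrt{a'}\bigr).
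\end{align*}
Since $La'\le1$, H\"older's inequality and summation over $l$ bound the
left side of \eqref{orth} by $6K\lambda^2D^2p^{1/4}$. This is at most
$\delta$ if $c_*$ is large.
\end{proof}

The next lemma transfers to martingales a form of the well-known Besov
regularity of Brownian paths. It is important for us that the estimate
holds at every point.

\begin{lemma}\label{clock}
There is an absolute constant $K_0$ with the following property. If
$f\in\DD_N$ and $\|f\|_\infty\le2$, there are nonnegative
$\kappa_1,\kappa_2,\ldots\in\DD_N$, with $\kappa_n=0$ for $n>N$ and
$\sum_n\int\kappa_n\,d\mu\le1$, such that for any $k$ disjoint integer
intervals $(i_l,j_l]$ we have
\[
\sum_{l=1}^k|E_{j_l}f-E_{i_l}f|\le
K_0\sqrt k\,\Bigl(\sum_{l=1}^k\sum_{i_l<n\le j_l}\kappa_n\Bigr)^{1/4}
\quad\text{on }\Delta.
\]
\end{lemma}

\begin{proof}
Let $W$ be a Brownian motion and $W(I)$ its increment over an interval $I$.
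The variable $Y_j=2^j\sum|W(I)|^4$, summed over the dyadic intervals of
length $2^{-j}$ in $[0,1]$, has mean $3$ and variance $96\cdot2^{-j}$.
Therefore $Y=\sup_jY_j$ is square integrable.

Take nonoverlapping intervals $I_1,\dots,I_k\subset[0,1]$ of total length
$\ell>0$, and choose $j_0$ with $2^{-j_0}\le\ell/k<2^{1-j_0}$. Up to
endpoints, they split into dyadic intervals of lengths $2^{-j}$,
$j\ge j_0$, with altogether at most $2k$ of each length. By H\"older's
inequality,
\[
\sum_l|W(I_l)|\le\sum_{j\ge j_0}(2k)^{3/4}(2^{-j}Y)^{1/4}
\le\Gamma_0\sqrt k\,\ell^{1/4},
\]
where $\Gamma_0$ is an absolute multiple of $Y^{1/4}$. By scaling, the same
holds on $[0,2^j]$ with a variable $\Gamma_j$ distributed as
$2^{j/4}\Gamma_0$. Let $T$ be the exit time of $W$ from $[-4,4]$, and put
$\Gamma=\Gamma_j$ for the least $j\ge0$ with $T\le2^j$. As $T$ has an
exponential tail, the Cauchy--Schwarz inequality shows that
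$K_0^4:=\mathbb E(\Gamma^4T)<\infty$.

Now use the Skorokhod embedding: stop $W$ on leaving successive symmetric
intervals, tossing an independent coin whenever the increment of $(E_nf)$
is zero. This produces a random $\omega$, uniform on $\{-1,1\}^N$, and
times $0=T_0\le\dots\le T_N\le T$ with $W(T_n)=E_nf(\omega)-E_0f$. Put
$\kappa_n=K_0^{-4}\,\mathbb E(\Gamma^4(T_n-T_{n-1})\mid\omega)$. It remains
to raise the Brownian estimate for the intervals $[T_{i_l},T_{j_l}]$ to the
fourth power and to condition on $\omega$; here $T_n=T_N$ for $n>N$.
\end{proof}

We say that a subset of a normed space has \emph{modulus} $\Phi$ if, for
each $\eta>0$, its $\eta$-separated subsets have at most
$\Phi(\eta)<\infty$ elements. Unless stated otherwise the space is
$L_2(\mu)$. The following lemma says that a bounded martingale can
correlate with an array, for any measure $\nu$, only on a set of small Haar
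measure, provided that a bounded number of types is excluded.

\begin{lemma}\label{detect}
For $0<\theta<1$ there are numbers $\Lambda(\theta)$, $c(\theta)$ and a
function $\Phi_\theta$ with the following property. To every $f\in\DD_N$
with $\|f\|_\infty\le2$ one can assign at most $\Lambda(\theta)$
\emph{exceptional} types and a set $\QQ(f)\subset\DD_N$ of modulus
$\Phi_\theta$ such that:
\begin{itemize}
\item[(a)] $0\le Q\le1$ and $\|Q\|_2\le\theta$ for $Q\in\QQ(f)$;
\item[(b)] for every probability $\nu$ and every $\nu$-array of
nonexceptional type $c\ge c(\theta)$ there are $Q\in\QQ(f)$ and a set $G$
with $\nu(G)\ge1-\theta$ such that
\[
\sum_l|x_l(\omega)|\,|d_lf(\omega')|\le\theta
\qquad\text{if }\omega\in G\text{ and }Q(\omega')<1.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Put $H=2/\theta^2$ and choose $\zeta,H',\Lambda>0$, in this order, so that
\begin{gather*}
K_0\sqrt2\,(2\zeta)^{1/4}\le\theta/3,\qquad
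2K_0(H'\sqrt\zeta)^{-1/2}H^{1/4}\le\theta/3,\\
2H'\Lambda^{-1/4}\le\theta^2/2 .
\end{gather*}
Take the $\kappa_n$ from Lemma~\ref{clock} and put $\kappa=\sum\kappa_n$.
Lay out consecutive half-open intervals $J_n\subset[0,1)$ of lengths
$\int\kappa_n\,d\mu$. Define $e(\omega,t)=\kappa_n(\omega)/|J_n|$ for
$t\in J_n$, and $e=0$ elsewhere. Then $\int e(\omega,t)\,d\mu(\omega)\le1$
for each $t$.

Let $T_i$ denote averaging in $t$ over the partition of $[0,1)$ into $L_i$
equal cells. Put
\[
O_j=\{\max_{0\le i\le j}T_ie>\Lambda\},\qquad e_j=e\chi_{O_j},\qquad
w_{ij}=(T_ie_j)^{1/2}.
\]
By Doob's inequality, $O_j$ has product measure at most $1/\Lambda$.
Moreover, $T_j(e-e_j)\le\Lambda$, and $w_{jj}$ is supported on $O_j$, so
$\|w_{jj}\|_1\le\Lambda^{-1/2}$. Call $c$ exceptional if
$\|e_c-e_{c-1}\|_1>1/\Lambda$. The $e_j$ increase, so there are at most
$\Lambda$ such types. Since
\begin{equation}\label{inj}
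\|w_{ij}-w_{ij'}\|_1\le\|e_j-e_{j'}\|_1^{1/2},
\end{equation}
all other types satisfy $\|w_{c-1,c}\|_1\le2\Lambda^{-1/2}$.

For nonnegative $u$ in the unit ball of $L_2[0,1]$ write
$q_{w,u}=\int w(\cdot,t)u(t)\,dt$. If $w,w'$ are among the $w_{ij}$ or are
zero, then $\int|w-w'|\,d\mu\le2$ for each $t$, and hence
\begin{equation}\label{qw}
\|q_{w,u}-q_{w',u}\|_1\le(2\|w-w'\|_1)^{1/2}.
\end{equation}
Let $\QQ(f)$ consist of all functions
\[
Q=\min\{1,\ \kappa/H+H'q_{w,u}\},\qquad
w=w_{c-1,c},\quad c\text{ not exceptional}.
\]
By \eqref{qw}, $\int Q\,d\mu\le\theta^2$, which proves (a).

To bound the modulus, fix $j$ and put $w=w_{ij}$, $w'=w_{i'j}$ with $i<i'$.
Since $T_i(w'^2)=w^2$, we get
\[
\|w-w'\|_1^2\le\iint w\cdot\iint_{\{w>0\}}\frac{(w-w')^2}{w}
\le2\iint(w-w').
\]
The numbers $\iint w_{ij}\in[0,1]$ are thus monotone in $i$, and the
numbers $\iint e_j\in[0,1]$ are monotone in $j$. Together with \eqref{inj},
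this gives an absolute modulus for $\{w_{ij}\}$ in $L_1$. For fixed $w$,
the map $u\mapsto q_{w,u}$ has Hilbert--Schmidt norm at most $1$, so the
image of the unit ball also has an absolute modulus. By \eqref{qw}, $\QQ(f)$
has a modulus depending only on $\theta$ in $L_1(\mu)$. Being uniformly
bounded, it has one in $L_2(\mu)$ too.

For (b), let $I_l=\bigcup_{n_{l-1}<n\le n_l}J_n$. For the $i$-th of the
$L_{c-1}$ cells, let $F_i$ be the set of $l$ for which $I_l$ is nonempty
and contained in that cell. At most $L_{c-1}$ nonempty $I_l$ are left over.
Let $u=(L_{c-1}|F_i|/L)^{1/2}$ on the $i$-th cell. Then $\|u\|_2\le1$, and
we take the corresponding $q=q_{w_{c-1,c},u}$ and $Q$.

Suppose that $Q(\omega')<1$, so $\kappa(\omega')<H$ and $q(\omega')<1/H'$.
Put
\[
k_l=\int_{I_l}e(\omega',t)\,dt,\qquad
\alpha=\sum_l|x_l(\omega)|\sqrt{k_l}.
\]
The contribution of $e-e_c$ to $k_l$ is at most $\Lambda(|I_l|+2/L)$. By
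\eqref{moments}, $\sum_{l\in F_i}x_l^2\le|F_i|/L+\eta_i$, where $\eta_i$,
the absolute deviation of this sum from its mean, has $\nu$-integral at
most $a$. Treating the contribution of $e_c$ by the Cauchy--Schwarz
inequality in each cell, we obtain
\begin{align*}
\alpha\le q(\omega')&+\sum_l|x_l(\omega)|\sqrt{\Lambda(|I_l|+2/L)}\\
&+aL_{c-1}\sqrt H+\Bigl(H\sum_i\eta_i(\omega)\Bigr)^{1/2}.
\end{align*}
The last three terms do not depend on $\omega'$, and the $\nu$-integral of
their sum is at most $2\sqrt{3\Lambda p}+2\sqrt{Hp}$. Also, the number of
$l$ with $\omega\in B_l$ has mean $a^{-2}$ and variance at most $a^{-2}$.
Consequently, if $c(\theta)$ is large, there is a set $G$ with
$\nu(G)\ge1-\theta$, independent of $\omega'$, on which $\alpha\le2/H'$ and
this number is at most $2a^{-2}$.

For $\omega\in G$ we split the sum in (b) into three parts and apply
Lemma~\ref{clock} to each. The indices with $\omega\notin B_l$ contribute
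at most $apK_0\sqrt L\,H^{1/4}=K_0\sqrt p\,H^{1/4}$, which is at most
$\theta/3$ for large $c(\theta)$. Those with $\omega\in B_l$ and
$k_l\le\zeta a^2$ contribute at most $K_0\sqrt2\,(2\zeta)^{1/4}\le\theta/3$.
Each remaining index adds at least $a^2\sqrt\zeta/2$ to $\alpha$. So there
are at most $4a^{-2}/(H'\sqrt\zeta)$ of them, and they contribute at most
$2K_0(H'\sqrt\zeta)^{-1/2}H^{1/4}\le\theta/3$.
\end{proof}

\section{Coded densities and test functions}

\begin{definition}
A \emph{string of rank $s\ge1$} is a sequence of dyadic arrays
$v=(\mathsf A_t,\mathsf A_{t-1},\dots,\mathsf A_s)$, indexed downwards from
some $t\ge s$, in which $\mathsf A_t$ starts at a level $\ge t$ and every
further array starts where the preceding one ends. We write $\tau(v)$ and
$\sigma(v)$ for the start and the end of $\mathsf A_s$. The strings
$(\mathsf A_t,\dots,\mathsf A_j)$, $s<j\le t$, are the \emph{ancestors} of
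$v$. The \emph{label} of $v$ is
$(s,\tau(v),\mathsf A_t,\dots,\mathsf A_{s+1})$.
\end{definition}

There are only countably many labels and countably many pairs $(U,n)$ with
$U\in\FF_n$. Fix an injection $\#$ from the set of all these objects into
the positive integers.

We shall define constants recursively, beginning with $\theta_0=10^{-3}$
and $M_0=1$. Given $\theta_{s-1}$ and $M_{s-1}$, put
\[
\delta_s=\frac{\theta_{s-1}^3}{2M_{s-1}},\qquad
\theta_s=\frac{\theta_{s-1}}{4D_s},
\]
where $\lambda_s,D_s,c_s$ are the constants of Lemma~\ref{density} for
$\delta_s$. The number $M_s$ is specified below. A string $v$ of rank $s$
is a \emph{node} if its last array has type $c_s+\#(\text{label of }v)$. In
this case $g_v$ denotes the density built from that array with
$\lambda=\lambda_s$, and we put
\[
V_v=\{g_v>1/\delta_s\},\qquad [f]_v=\|E_{\tau(v)}(f(g_v-1))\|_1 .
\]
Thus $\mu(V_v)\le\delta_s$ and
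$[f]_v\le\min\{D_s\|f\|_2,\,2\|f\|_\infty\}$.

Fix $\varphi\in\DD_N$ with $\|\varphi\|_\infty\le1$. At stage $s$ of the
following construction we \emph{mark} some nodes of rank $s$, declare some
types \emph{exceptional}, and define sets
$\Seed_s\subset\HH_s\subset\DD_N$ of functions bounded by $2$. We maintain
three properties:
\begin{itemize}
\item the marked nodes of ranks $\le s$ have at most $M_s$ labels in all;
\item at most $M_s$ types are exceptional at stage $s$;
\item the number $M_s$ and a modulus for $\HH_s$ do not depend on $\varphi$
or $N$.
\end{itemize}
At stage $0$ nothing is marked or exceptional, and
$\Seed_0=\HH_0=\{\varphi\}$. Stage $s\ge1$ has three steps, in which we
write $\theta=\theta_{s-1}$.

\smallskip
\emph{Step 1: correction.}
A node of rank $s$ is \emph{frozen} if it is an ancestor of a marked node.
A pair $(U,n)$ is \emph{active} if $n\ge s$, $\mu(U)\le\delta_s$ and
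$\#(U,n)$ was exceptional at stage $s-1$. There are at most $M_{s-1}$
objects of either kind. Let $W_s$ be the union of the sets $V_v$ over the
frozen nodes. For $\omega\in W_s$ choose a frozen $v$ with $\omega\in V_v$
and $\sigma(v)$ minimal, breaking ties by a fixed ordering, and put
$\tau_s(\omega)=\tau(v)$, $\sigma_s(\omega)=\sigma(v)$. Outside $W_s$ put
$\tau_s=\sigma_s=\infty$.

Let $\rho_s(\omega)$ be the first $n$ such that
$E_n\chi_{W_s}(\omega)>\theta$ or $\omega\in U$ for an active pair $(U,n)$;
it is $\infty$ if there is no such $n$. This is a stopping time. By Doob's
inequality, and because a nonnegative dyadic martingale can at most double
in one step,
\begin{equation}\label{rho}
\mu(\rho_s<\infty)\le\theta^2,\qquad \rho_s\le\sigma_s,\qquad
E_{\rho_s}\chi_{W_s}\le2\theta .
\end{equation}
Define
\[
P_sf(\omega)=(E_{\rho_s(\omega)\wedge\tau_s(\omega)}f)(\omega),\qquad
C_sf=P_sf-E_{\rho_s}(P_sf-f).
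\]
Thus $P_s$ stops the martingale of $f$ and, on $W_s$, returns it to an
earlier value. It is a positive operator that preserves constants. Since
$P_sf-E_{\rho_s}f$ is supported on $W_s$, we have
\begin{equation}\label{C}
\begin{gathered}
E_{\rho_s}C_sf=E_{\rho_s}f,\qquad
\|C_sf-P_sf\|_\infty\le4\theta\|f\|_\infty,\\
C_sf=f\quad\text{on }\{\rho_s=\infty\}.
\end{gathered}
\end{equation}
For $n\ge0$ let $W_s(n)=\{\tau_s<n<\sigma_s\}$. Define $P_s^nf$ and
$C_s^nf$ to be $1$ on $W_s(n)$ and to agree with $P_sf$ and $C_sf$,
respectively, elsewhere.

A \emph{run born at $b$} is a sequence $(f^j)_{j\ge b}$ with
$f^b\in\Seed_b$ such that, for one fixed \emph{parameter} $n\ge0$,
\[
f^j\in\{C_jf^{j-1},\ C_j^nf^{j-1}\}\qquad(j>b).
\]
At this point the terms with $j\le s$ of the runs born before $s$ are
defined. Let $\HH_s^-$ be the set of their terms $f^s$. The elements of each
$\Seed_b$ will be bounded by $1$, so all terms are bounded by
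$\prod_j(1+4\theta_j)\le2$.

By Doob's inequality, $C_s$ has norm at most $5$ on $L_2(\mu)$. As $n$
varies, there are at most $2M_{s-1}+1$ different sets $W_s(n)$. Therefore
$\HH_s^-$ has a modulus independent of $\varphi$. Marked nodes will satisfy
$\tau(v)<N$, so frozen nodes satisfy $\sigma(v)<N$. It follows that
$\HH_s^-\subset\DD_N$.

\smallskip
\emph{Step 2: marking.}
Mark a node $v$ of rank $s$ if $[f]_v>10\theta$ for some $f\in\HH_s^-$. This
indeed forces $\tau(v)<N$. Suppose that a single $f$ with $\|f\|_2\le2$
satisfies $[f]_v>5\theta$ for $k$ nodes of rank $s$ with different labels.
Write $[f]_v=\int fm_v(g_v-1)\,d\mu$ with $m_v\in\DD_{\tau(v)}$,
$|m_v|\le1$. The types are different, so \eqref{orth} gives
\[
5\theta k\le2\Bigl\|\sum_vm_v(g_v-1)\Bigr\|_2
\le2(kD_s^2+k^2\delta_s)^{1/2},
\]
and hence $k\le D_s^2/\theta^2$. Applying this to the elements of a
$5\theta/D_s$-net in $\HH_s^-$, we bound the number of labels of marked
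nodes independently of $\varphi$.

\smallskip
\emph{Step 3: new functions.}
Choose a maximal $\theta_s$-separated set $\EE_s\subset\HH_s^-$, and apply
Lemma~\ref{detect} with $\theta_s$ to each $f\in\EE_s$. A type is
exceptional at stage $s$ if it is exceptional for one of these $f$. Let
$\Seed_s$ consist of $0$, the elements of the sets $\QQ(f)$, $f\in\EE_s$,
and the functions
\[
|h-f|/4\qquad(h\in\HH_s^-,\ f\in\EE_s,\ \|h-f\|_2\le\theta_s).
\]
All these functions take values in $[0,1]$ and have $L_2$-norm at most
$\theta_s$. Put $\HH_s=\HH_s^-\cup\Seed_s$. Its modulus and the number of
exceptional types are bounded independently of $\varphi$, so we can choose
$M_s\ge1$ as required. This completes stage $s$.

\smallskip
For $s>N$ there are no frozen nodes and $\rho_s\ge s$, so every run is
eventually constant.

\begin{definition}
A \emph{test function} is the limit of a run, for some choice of $\varphi$.
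The set of all test functions is denoted by $\TT$, and for $y\in\MM$ we put
$\|y\|_\TT=\sup_{\psi\in\TT}|\pair{\psi}{y}|$, where
$\pair{\psi}{y}=\int\psi\,dy$.
\end{definition}

Let $\psi$ be the limit of a run $(f^s)_{s\ge b}$. Then $\psi\in\DD$ and
$\|\psi\|_\infty\le2$. Fix $s\ge b$, and let $\tilde\psi$ be obtained from
$f^s$ by the same operations as $\psi$, with $P_j,P_j^n$ in place of
$C_j,C_j^n$. From \eqref{rho}, \eqref{C} and
$\sum_{j\ge s}\theta_j\le\frac43\theta_s$ we get
\begin{equation}\label{close}
\|\psi-f^s\|_2\le6\theta_s,\qquad\|\psi-\tilde\psi\|_\infty\le11\theta_s .
\end{equation}

\begin{prop}\label{chain}
Suppose that $v_1$ is a node of rank $1$ whose ancestors $v_2,\dots,v_t$,
indexed by their ranks, are nodes. Then $\sum_{s=1}^t[\psi]_{v_s}\le9$ for
every $\psi\in\TT$.
\end{prop}

\begin{proof}
Let $\psi$ come from a run $(f^s)_{s\ge b}$ with parameter $n$. We claim
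that
\begin{equation}\label{frozen}
[f^s]_v\le10\theta_{s-1}
\end{equation}
if $v$ is a frozen node of rank $s>b$ and $n\notin(\tau(v),\sigma(v))$.

Write $\tau=\tau(v)$ and $\theta=\theta_{s-1}$. Obtain $V'$ from $V_v$ by
removing $\{\rho_s<\tau\}$ and all the sets $V_{v'}$ with $v'$ frozen of
rank $s$ and $\tau(v')\ne\tau$. Such a $v'$ has a different label from $v$,
so \eqref{orth} gives
$\int_{V_{v'}}g_v\,d\mu\le\delta_s\int g_vg_{v'}\,d\mu\le2\delta_s$. Since
$E_\tau g_v=1$, it follows that
\[
\int_{\Delta\setminus V'}g_v\,d\mu\le
\delta_s+\theta^2+2M_{s-1}\delta_s\le2\theta^2.
\]
On $V'$ we have $\tau_s=\tau\le\rho_s$ and $\sigma_s\le\sigma(v)$. Thus $V'$
does not meet $W_s(n)$, and $|f^s-E_\tau f^{s-1}|\le8\theta$ on $V'$. Hence
\[
[f^s]_v\le\|(f^s-E_\tau f^{s-1})g_v\|_1+\|f^s-f^{s-1}\|_1
\le8\theta+8\theta^2+4\theta^2,
\]
which proves \eqref{frozen}.

Call an index $s>b$ bad if $[f^s]_{v_s}>10\theta_{s-1}$. For the least bad
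index the node $v_s$ is marked, so all its ancestors are frozen. The
intervals $(\tau(v_j),\sigma(v_j))$ are disjoint, and by \eqref{frozen} there
is at most one more bad index. Each bad index contributes at most $4$ to
the sum. For the other indices $s>b$, \eqref{close} gives
$[\psi]_{v_s}\le10\theta_{s-1}+6D_s\theta_s\le12\theta_{s-1}$. For $s\le b$
we have $\|\psi\|_2\le7\theta_b$, so $[\psi]_{v_s}\le2\theta_{s-1}$. The sum
is therefore at most $8+16\theta_0$.
\end{proof}

\section{Test functions and singular measures}

Fix $\varphi\in\DD_N$ as above and $r\ge1$. For $h\in\DD_N$ and $n\ge0$ put
\[
\Pi h=\lim_sP_s\cdots P_{r+1}h,\qquad
Z_n=\lim_sP_s^n\cdots P_{r+1}^n0,\qquad \rho=\min_{s>r}\rho_s .
\]
The operator $\Pi$ is not given by a stopping time. The function $Z_n$
controls the resulting error at time $n$.

\begin{lemma}\label{atom}
Let $A$ be an atom of $\FF_n$, and let $h\in\DD_N$, $\|h\|_\infty\le2$.
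\begin{itemize}
\item[(a)] If $\rho\le n$ on $A$, then $|\Pi h-\alpha|\le4Z_n$ on $A$ for
some constant $\alpha\in[-2,2]$.
\item[(b)] If $\rho>n$ and $h=1$ on $A$, then $|\Pi h-1|\le4Z_n$ on $A$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $h^s$ and $Z^s$, $s\ge r$, be the terms of the two limits. Consider the
inequality $|h^s-\alpha|\le4Z^s$ on $A$. It always holds on $W_s(n)$, where
$Z^s=1$.

Suppose that $\rho_s>n$ on $A$. Then $\sigma_s>n$ on $A$, so $\tau_s\ge n$ on
$A\setminus W_s(n)$. There $P_s$ takes averages over subsets of $A$. Thus
the inequality for $s-1$ implies the inequality for $s$, with the same
$\alpha$.

Suppose that $\rho_s\le n$ on $A$; then $\rho_s$ is constant on $A$. If
$\sigma_s\le n$ at some point of $A$, the same frozen node is chosen at all
points of $A$, and $h^s$ is constant on $A$. Otherwise $\tau_s\ge n$ on
$A\setminus W_s(n)$, and $h^s=E_{\rho_s}h^{s-1}$ is constant there. In both
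cases the inequality holds for $s$ with a suitable $\alpha$. Now (a) and (b)
follow by induction.
\end{proof}

\begin{prop}\label{sing}
There is an absolute constant $K_1$ with the following property. Let $J$
be a power of two and $\eps=J^{-1/2}$. Let $\nu$ be a probability and
$r\ge1$ an integer with
\begin{equation}\label{h1}
2^r\theta_r\le\eps^4,\qquad\|\nu-E_r\nu\|_\TT\le\eps^4.
\end{equation}
Let $n_0>r$ and $U\in\FF_{n_0}$ satisfy $\nu(U)=1$ and
$\mu(U)\le\delta_{r+1}$. Assume that $c=\#(U,n_0)$ satisfies
$c\ge c(\theta_r)$ and $a_c\le\eps$. Finally, let a $\nu$-array of type $c$
starting at $n_0$ satisfy
\begin{equation}\label{h2}
\|(\Id-E_{n_l})(m_lx_l\nu)\|_\TT\le\eps/L\qquad(1\le l\le L)
\end{equation}
for all multiplier sequences. Then every multiplier sequence satisfies
\[
\Bigl\|\sum_lm_lx_l\nu\Bigr\|_\TT\le K_1\eps .
\]
\end{prop}

\begin{proof}
All implied constants in this proof are absolute. The sums
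$\xi_l=\sum_{j\le l}m_jx_j$ form a $(\GG_l)$-martingale under $\nu$, and
$\|\xi_L\|_{L_2(\nu)}\le1$. We must show that
$\int\psi\xi_L\,d\nu=O(\eps)$ for $\psi\in\TT$. We work in the construction
to which $\psi$ belongs.

If $\psi$ comes from a run born at $b\ge r$, then \eqref{close} gives
$\psi\ge-11\theta_r$ and $\|\psi\|_2\le7\theta_r$. Since $E_r\nu\le2^r$,
\eqref{h1} yields
\[
\int|\psi|\,d\nu\le22\theta_r+\eps^4+7\cdot2^r\theta_r=O(\eps^4).
\]
As $\psi$ is bounded by $2$, this settles the case $b\ge r$. Applied to the
runs born at $r$, together with \eqref{close}, it also shows that
\begin{equation}\label{small}
\int Z_n\,d\nu=O(\eps^4),\qquad\int\Pi h\,d\nu=O(\eps^4)
\qquad(n\ge0,\ h\in\Seed_r).
\end{equation}

Now let $\psi$ come from a run $(f^s)$ with parameter $n$ born before $r$.
Choose $f\in\EE_r$ with $\|f^r-f\|_2\le\theta_r$. Then
$\psi'=\lim_sC_s\cdots C_{r+1}f$ is a test function. With $\tilde\psi$ as in
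\eqref{close} for $s=r$, induction over the stages gives
$|\tilde\psi-\Pi f^r|\le4Z_n$: the inequality at stage $s$ is trivial on
$W_s(n)$ and follows from the positivity of $P_s$ elsewhere. Therefore
\[
|\psi-\psi'|\le4Z_n+\Pi|f^r-f|+22\theta_r ,
\]
and $\|\psi-\psi'\|_{L_2(\nu)}=O(\eps^2)$ by \eqref{small}. So we may assume
that $\psi=\psi'$. By \eqref{C} we then have
\begin{equation}\label{causal}
E_k\psi=E_kf\quad\text{on }\{\rho\ge k\}\qquad(k\ge0).
\end{equation}

Let $\gamma$ be the first $l\in\{0,\dots,L\}$ such that
\[
\rho\le n_l,\quad\text{or}\quad
\sum_{j\le l}|x_j|\,|d_jf|>\theta_r,\quad\text{or}\quad l=L.
\]
Since $L\ge a^{-2}\ge J$, the number $L/J$ is an integer. Let $\gamma'$ be
the least multiple of $L/J$ with $\gamma'\ge\gamma$. Both are
$(\GG_l)$-stopping times. We estimate the contributions of the three terms
in
\[
\xi_L=\xi_\gamma+(\xi_{\gamma'}-\xi_\gamma)+(\xi_L-\xi_{\gamma'}).
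\]

For the first term, apply \eqref{h2} to the multipliers
$m_l\chi_{\{\gamma\ge l\}}$. This replaces $\psi$ by $E_{n_l}\psi$ in the
$l$-th summand, with total error at most $\eps$. We can then subtract
$E_{n_{l-1}}\psi$, since it is $\GG_{l-1}$-measurable. Using \eqref{causal}
for the summands with $l<\gamma$, we get
\[
\Bigl|\int\psi\xi_\gamma\,d\nu\Bigr|\le
\eps+\int\sum_{l\le\gamma}|x_l|\,|d_l\psi|\,d\nu\le\eps+\theta_r+4a=O(\eps).
\]
The second term contributes at most $2\eps$, because $\gamma'-\gamma\le L/J$
implies $\|\xi_{\gamma'}-\xi_\gamma\|_{L_2(\nu)}^2\le1/J$.

For the third term, fix a multiple $l<L$ of $L/J$. We first show that
\[
F=\{\gamma\le l,\ \rho>n_l\}\quad\text{satisfies}\quad\nu(F)=O(\eps^4).
\]
If $c$ is exceptional at stage $r$, then $(U,n_0)$ is active at stage $r+1$.
Hence $\rho\le n_0$ on $U$, and $\nu(F)=0$. Otherwise take $Q\in\Seed_r$ and
$G$ from Lemma~\ref{detect}(b) for $f$. For $\omega\in F\cap G$ we have
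$\sum_{j\le l}|x_j(\omega)|\,|d_jf(\omega')|>\theta_r$ at every point
$\omega'$ of the $\FF_{n_l}$-atom of $\omega$. So $Q=1$ on this atom, and
Lemma~\ref{atom}(b) gives $\Pi Q+4Z_{n_l}\ge1$ on $F\cap G$. Since
$\nu(G)\ge1-\theta_r$, the estimate follows from \eqref{small}.

By Lemma~\ref{atom}(a) and \eqref{close}, there is $h_l\in\DD_{n_l}$ with
$|h_l|\le2$ and $|\psi-h_l|\le4Z_{n_l}+11\theta_r$ on $\{\rho\le n_l\}$.
Together with \eqref{small} and the estimate for $\nu(F)$, this gives
\[
\int_{\{\gamma'=l\}}|\psi-h_l|^2\,d\nu=O(\eps^4).
\]
The martingale property shows that
$\int_{\{\gamma'=l\}}h_l(\xi_L-\xi_l)\,d\nu=0$. Summing over the $J$ values
of $l$ and applying the Cauchy--Schwarz inequality, we conclude that
\[
\Bigl|\int\psi(\xi_L-\xi_{\gamma'})\,d\nu\Bigr|\le
\Bigl(\sum_l\int_{\{\gamma'=l\}}|\psi-h_l|^2\,d\nu\Bigr)^{1/2}
=O(\sqrt J\,\eps^2)=O(\eps).\qedhere
\]
\end{proof}

\section{The space $X$ and a lifting lemma}

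We now enlarge the norm $\|\cdot\|_\TT$ so that operators from $L_1$ can be
lifted, while the estimates of Propositions \ref{chain} and~\ref{sing}
survive. For $k\ge1$ let $b_k$ be the largest of the numbers
$D_1+\dots+D_k$ and $L_{\#(U,k)}$, $U\in\FF_k$.

\begin{definition}
The set $\RR_k$ consists of all $z\in\DD$ such that $E_kz=0$,
\[
\|mE_nz\|_\TT\le1\qquad(m\in\DD_k,\ |m|\le1,\ n\ge0),
\]
and at least one of the following holds:
\begin{itemize}
\item[(i)] $\|z\|_2\le b_k$;
\item[(ii)] there are $k=n_0<\dots<n_L$ with $L\le b_k$ such that
$z\in\DD_{n_L}$ and $\|(E_{n_l}-E_{n_{l-1}})z\|_1\le1$ for all $l$.
\end{itemize}
\end{definition}

The set $\RR_k$ is bounded by $b_k$ in $L_1(\mu)$. It is stable under each
$E_n$ and under multiplication by $m\in\DD_k$ with $|m|\le1$. Put
$\RR=\bigcup_k\RR_k$ and equip $\DD$ with the norm
\[
\max\Bigl\{\|\psi\|_\infty,\ \sup_{z\in\RR}|\pair{\psi}{z}|\Bigr\}.
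\]
This is finite because $\RR_k$ annihilates $\DD_k$. Let $Y$ be the dual
space, and denote its norm by $\|\cdot\|_X$. Then $\MM$ embeds injectively
into $Y$, and
\begin{equation}\label{norms}
\tfrac12\|y\|_\TT\le\|y\|_X\le\|y\|_\MM\quad(y\in\MM),\qquad
\|z\|_X\le1\quad(z\in\RR).
\end{equation}
We define $X$ to be the closure of $L_1(\mu)$ in $Y$, and we put
$\MM_0=\MM\cap X$.

\begin{lemma}\label{band}
If $y\in\MM_0$, then $\|y-E_ny\|_X\to0$, and $\MM_0$ contains every measure
that is absolutely continuous with respect to $|y|$.
\end{lemma}

\begin{proof}
The $E_n$ are contractions on $\DD$, hence on $Y$, and $\DD$ is dense in
$X$. This proves the first assertion. Multiplication by $m\in\DD_j$,
$|m|\le1$, is bounded on $\DD$, since it preserves $\RR_k$ for $k\ge j$ and
the remaining $\RR_k$ are bounded in $L_1(\mu)$. So it is bounded on $Y$ and
preserves $X$. Finally, $\DD y$ is dense in $L_1(|y|)$, and $\MM_0$ is
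closed in $\MM$.
\end{proof}

The next lemma is in the spirit of Lindenstrauss' lifting principle.

\begin{lemma}\label{lift}
Every operator $R\colon L_1\to X$ can be written as $R=R_0+S$, where
$R_0\colon L_1\to X$ factors through $\ell_1$ and $S\colon L_1\to\MM_0$ is
bounded for the variation norm.
\end{lemma}

\begin{proof}
Let $\Xi$ be the weak$^*$ closure in $Y$ of the union of $\RR$ and the set
of Dirac measures. It is compact and metrisable, and $\DD$ embeds
isometrically into $C(\Xi)$.

We check that $\Xi\subset L_1(\mu)+B_\MM$. Let $z_i\in\RR_{k_i}$ converge
weak$^*$. If $(k_i)$ is unbounded, the limit is $0$. Otherwise we pass to a
subsequence with constant $k_i$ on which (i) always holds or (ii) always
holds. In the first case the limit lies in $L_2(\mu)$. In the second we may
assume that $L$ is constant and that each $n_l$ is constant or tends to
infinity. The blocks $(E_{n_l}-E_{n_{l-1}})z_i$ with constant $n_l$ stay in
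a finite-dimensional subspace of $\DD$. The next block, if there is one,
stays in $B_\MM$, and all later blocks are weak$^*$ null. This proves the
inclusion.

Since $L_1(\mu)$ is separable and $B_\MM$ is weak$^*$ compact, we can
partition $\Xi$ into countably many nonempty Borel sets
$\Xi_j\subset u_j+2B_\MM$ with $u_j\in L_1(\mu)$. Then $\|u_j\|_X\le3$.
By the injectivity of $L_\infty$, the operator $\psi\mapsto R^*\psi$ from
$\DD$ to $L_\infty[0,1]$ extends to $C(\Xi)$. Taking the adjoint, we obtain
a bounded linear map $f\mapsto\beta_f$ from $L_1$ to the measures on $\Xi$
with
\[
\pair{\psi}{Rf}=\int_\Xi\pair{\psi}{\xi}\,d\beta_f(\xi)\qquad(\psi\in\DD).
\]
Put $R_0f=\sum_j\beta_f(\Xi_j)u_j$. This operator factors through $\ell_1$,
and $S=R-R_0$ satisfies $|\pair{\psi}{Sf}|\le2\|\psi\|_\infty\|\beta_f\|$.
\end{proof}

\section{Operators from $L_1$ into $X$}

We begin with weighted composition operators $f\mapsto(f\circ\pi)y$, where
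$y\in\MM_0$ and $\pi\colon\Delta\to[0,1]$ is Borel. Images of measures under
$\pi$ are denoted by $\pi_*$. We use Lyapunov's convexity theorem in this
form: given finitely many finite nonatomic measures on a $\sigma$-algebra
and $0<p<1$, some set carries the proportion $p$ of each of them.

\begin{lemma}\label{hn}
Suppose that $y\in\MM_0$ is singular with respect to $\mu$ and that
$\pi_*|y|$ has a bounded density. Then $Tf=(f\circ\pi)y$ defines a
hereditarily narrow operator $T\colon L_1\to X$.
\end{lemma}

\begin{proof}
Fix $A$ with $|A|>0$, a nonatomic $\sigma$-algebra $\Sigma_1$ on $A$ and
$0<\eta<1$. We may assume that $y_A=\chi_{\pi^{-1}(A)}y\ne0$. There are a
probability $\nu\ll|y_A|$ with compact $\mu$-null support and $m\in\DD$ such
that $\|y_A-m\nu\|_\MM\le\eta$. By Lemma~\ref{band}, $\nu\in\MM_0$.

Choose $\eps$ as in Proposition~\ref{sing} with
$\eps(1+\|m\|_\infty)\le\eta^2$. Next choose $r$ satisfying \eqref{h1}, and
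then a clopen set $U$ with $\nu(U)=1$ and $\mu(U)\le\delta_{r+1}$. For a
sufficiently large $n_0$ we have $m\in\DD_{n_0}$, and $c=\#(U,n_0)$ meets
the requirements of that proposition.

We construct a $\nu$-array of type $c$. Suppose that $n_{l-1}$ and sets
$A_j\in\Sigma_1$, $B_j=\pi^{-1}(A_j)$, $j<l$, have been chosen. On
$\Sigma_1$ consider the measures $\pi_*(\nu|_G)$ for the atoms $G$ of
$\GG_{l-1}$, and the restrictions of Lebesgue measure to the atoms generated
by $A_1,\dots,A_{l-1}$. They are absolutely continuous, hence nonatomic.
Let $A_l\in\Sigma_1$ carry the proportion $p$ of each, and put
$B_l=\pi^{-1}(A_l)$. By Lemma~\ref{band} and finite-dimensionality, there is
$n_l>n_{l-1}$ such that
\[
\|(\Id-E_{n_l})(m_lx_l\nu)\|_X\le\eps/(2L)
\]
for all $\GG_{l-1}$-measurable $m_l$ bounded by $1$. In particular,
\eqref{h2} holds.

Given a multiplier sequence, put $z=\sum_lE_{n_l}(m_lx_l\nu)$. The $l$-th
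summand is $d_lz$ and has $L_1$-norm at most $a\le\eps$. If
$m'\in\DD_{n_0}$, $|m'|\le1$, then $m'E_nz$ is a sum of the same form plus
a term of $L_1$-norm at most $\eps$. Proposition~\ref{sing} therefore gives
$\|m'E_nz\|_\TT\le(K_1+3)\eps$. Thus $z\in(K_1+3)\eps\,\RR_{n_0}$, and
\begin{equation}\label{Xsmall}
\Bigl\|\sum_lm_lx_l\nu\Bigr\|_X\le(K_1+4)\eps .
\end{equation}

To obtain a sign we stop a martingale with small steps, as in
\cite[Lemma~4.2]{KKW}. On $A$, with normalised Lebesgue measure, consider
the walk with independent increments $\eta^{-1}a(\chi_{A_l}-p)$. Let $h$ be
its value when its modulus first reaches or exceeds $1$, or at time $L$ if
this never happens. Then $\int h=0$ and $|h|\le1+\eta$. The probability $q$
of never reaching $1$ satisfies $q/(2\eta^2)\le\mathbb Eh^2\le4$. Hence
$\int_A\bigl|1-|h|\bigr|\le9\eta$, and there is a $\Sigma_1$-measurable sign
$h'$ on $A$ with $\|h-h'\|_1\le18\eta$.

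Now $(h\circ\pi)m\nu=\eta^{-1}\|m\|_\infty\sum_lm_lx_l\nu$ for a suitable
multiplier sequence. By \eqref{Xsmall},
\[
\|Th'\|_X\le18\|T\|\eta+2\eta+(K_1+4)\eta .
\]
Since $\eta$ was arbitrary, the lemma follows.
\end{proof}

For absolutely continuous measures we use the coded densities.

\begin{lemma}\label{ac}
Let $\Sigma_1$ be a nonatomic $\sigma$-algebra on $A$, $|A|>0$, and let
$\pi\colon\Delta\to A$ be a Borel map such that $\pi_*\mu$ is absolutely
continuous. For $w\in L_1(\mu)$ and $\eta>0$ there is a bounded
$\Sigma_1$-measurable $G\ge0$ on $A$ with
\[
\int_AG=|A|,\qquad\int_A|G-1|\ge|A|,\qquad\|(G\circ\pi-1)w\|_X\le4\eta .
\]
\end{lemma}

\begin{proof}
Choose $w'\in\DD$ with $\|w-w'\|_1\le\eta$, then $t$ with
$13\|w'\|_\infty\le\eta t$, and then $k\ge t$ with $w'\in\DD_k$. We build
nodes $v_s=(\mathsf A_t,\dots,\mathsf A_s)$ for $s=t,\dots,1$, with
$\mathsf A_t$ starting at $k$.

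When $\mathsf A_s$ is to be chosen, the label of $v_s$ is already known, and
so are the required start $n_0$ and type $c$. For $l=1,\dots,L$ choose
$A_l\in\Sigma_1$ carrying the proportion $p$ of the following measures:
$\pi_*(\mu|_F)$ for the atoms $F$ of $\FF_{n_{l-1}}$, and the restrictions
of Lebesgue measure and of $\pi_*(|w-w'|\mu)$ to the atoms generated by
$A_1,\dots,A_{l-1}$. Since $p$ is a dyadic rational, we can then approximate
$\pi^{-1}(A_l)$ as closely as we please by a set $B_l\in\FF_{n_l}$,
$n_l>n_{l-1}$, with $E_{n_{l-1}}\chi_{B_l}=p$. This defines $\mathsf A_s$.
Put
\[
G_s=\prod_l\bigl(1+\lambda_sa(\chi_{A_l}-p)\bigr)\quad\text{on }A.
\]
With close enough approximations,
$\|w'\|_\infty\|G_s\circ\pi-g_{v_s}\|_1\le\eta$. By the choice of the $A_l$,
we also have $\|(G_s\circ\pi)(w-w')\|_1=\|w-w'\|_1$, and under normalised
Lebesgue measure $G_s$ has the distribution of $g_{v_s}$.

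Let $G=t^{-1}\sum_sG_s$. Then $\int_AG=|A|$. Since $\sum_s\delta_s<1/4$, the
set $\bigcup_s\{G_s>1/\delta_s\}$ has measure at most $|A|/4$ and carries at
least three quarters of the mass of $G$. Thus $\int_A|G-1|\ge|A|$.

Finally, put $z=\sum_s(g_{v_s}-1)$. Then $E_kz=0$ and $\|z\|_2\le b_k$. The
function $E_nz$ is the sum of some of the summands and of at most one
further term, whose $L_1$-norm is at most $2$. By Proposition~\ref{chain},
$\|mE_nz\|_\TT\le13$ for $m\in\DD_k$, $|m|\le1$. Therefore $z\in13\RR_k$ and
$\|w'z\|_X\le13\|w'\|_\infty\le\eta t$. Altogether,
\[
\|(G\circ\pi-1)w\|_X\le2\|w-w'\|_1+\eta+t^{-1}\|w'z\|_X\le4\eta.\qedhere
\]
\end{proof}

To pass to arbitrary operators we use Kalton's representation theorem
\cite[Section~3]{Kal}; see also \cite{GKL}. It states that, for a finite
Borel measure $\nu\ge0$ on $\Delta$, an operator $S\colon L_1\to L_1(\nu)$
has the form
\begin{equation}\label{rep}
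Sf(\omega)=\sum_j\alpha_j(\omega)f(\pi_j(\omega))+\int f\,d\gamma_\omega
\qquad\text{for $\nu$-almost all }\omega .
\end{equation}
Here all the data depend measurably on $\omega$, the points $\pi_j(\omega)$
with $\alpha_j(\omega)\ne0$ are distinct, and the measures $\gamma_\omega$
are nonatomic. Replacing $\alpha_j$ and $\gamma_\omega$ by their moduli
gives an operator of the same norm.

\begin{thm}\label{main}
The separable Banach space $X$ has the following properties.
\begin{itemize}
\item[(a)] $L_1$ sign-embeds into $X$.
\item[(b)] For every operator $R\colon L_1\to X$, every probability density
$f\in L_1$ and every $\eps>0$ there is a probability density $g$ with
$\|f-g\|_1\ge1/2$ and $\|Rf-Rg\|_X\le\eps$.
\end{itemize}
\end{thm}

\begin{proof}
(a) Let $h\in L_1(\mu)$ with $|h|=1$. Choose $\varphi\in\DD$ with
$|\varphi|\le1$ and $\|\varphi-h\|_2\le\theta_0$. By \eqref{close} there is a
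test function $\psi$ with $\|\psi-h\|_2\le7\theta_0$. So
$\pair{\psi}{h}\ge1/2$, and \eqref{norms} gives $\|h\|_X\ge1/4$.

Take a maximal disjointly supported family of nonzero functions $h_i$ with
values $0,\pm1$ and $\|h_i\|_X\le\|h_i\|_1/8$. Their sum has $X$-norm at most
$1/8$, so the complement $B$ of the union of their supports has positive
measure. By maximality, the inclusion $L_1(B,\mu)\to X$ is a sign-embedding.
It remains to identify $B$, with its normalised measure, with $[0,1]$.

(b) We first prove a local statement: for $|A|>0$ and $\eta>0$ there are
$A'\subset A$ with $|A'|>0$ and $u\in L_1(A')$ such that
\begin{equation}\label{local}
u\ge-\chi_{A'},\qquad\int u=0,\qquad\|u\|_1\ge|A'|,\qquad
\|Ru\|_X\le5\eta|A'|.
\end{equation}

Write $R=R_0+S$ as in Lemma~\ref{lift}. The operator $R_0$ is hereditarily
narrow, since independent signs are weakly null and $\ell_1$ has the Schur
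property. The range of $S$ is separable, so by Lemma~\ref{band} it lies in
$L_1(\nu)\subset\MM_0$ for some $\nu\ge0$. Represent $S$ as in \eqref{rep}.

It is well known that the diffuse part
$S_0f(\omega)=\int f\,d\gamma_\omega$ is narrow, even as an operator into
$L_1(\nu)$ (cf.\ \cite{Ros84}). Indeed, cut a given set by the dyadic
intervals $I$ of length $2^{-k}$, choose a sign on each piece, and add these
with independent random factors $\pm1$. The expected norm of the image is at
most $\int(\sum_I|\gamma_\omega|(I)^2)^{1/2}d\nu$, which tends to zero by
dominated convergence.

For integers $j_0,k$, let $\Omega$ be the set of $\omega$ for which the
points $\pi_j(\omega)$ with $j\le j_0$ and $\alpha_j(\omega)\ne0$ lie in
different dyadic intervals of length $2^{-k}$. Put
\[
S_1f=\chi_\Omega\sum_{j\le j_0}\alpha_j\,f\circ\pi_j,\qquad S_2=S-S_0-S_1 .
\]
Then $\|S_2f\|_\MM\le\int|f|w_2$ for a function $w_2\ge0$ whose integral is
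the sum of the $L_1(\nu)$-norms of the omitted coefficients. Taking first
$j_0$ and then $k$ large, we make this integral less than $\eta|A|$. So
there is a set $A'\subset A$ of positive measure, contained in one dyadic
interval of length $2^{-k}$, such that $S_2$ has norm at most $\eta$ on
$L_1(A')$.

For $f\in L_1(A')$, at each point at most one summand of $S_1f$ can
contribute. Thus $S_1f=(f\circ\pi)y$ with $y\in\MM_0$ and a Borel map
$\pi\colon\Delta\to A'$, and $\pi_*|y|$ has a bounded density. Let
$y=w\mu+y_s$ be the Lebesgue decomposition. By Lemma~\ref{hn} and (N2), the
operator
\[
Tf=S_0f+R_0f+(f\circ\pi)y_s
\]
is narrow into $X$. By (N1) there is a nonatomic $\sigma$-algebra $\Sigma_1$
on $A'$ such that $T$ has norm at most $\eta$ on the functions of mean zero
in $L_1(A',\Sigma_1)$.

The remaining term $(f\circ\pi)w$ does not depend on the values of $\pi$ on
$\{w=0\}$. In this term we may therefore redefine $\pi$ there so that
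$\pi_*\mu$ is absolutely continuous. Take $G$ from Lemma~\ref{ac} with
$\|(G\circ\pi-1)w\|_X\le\eta|A'|$, and put $u=(G-1)\chi_{A'}$. Since
$\|u\|_1\le2|A'|$,
\[
\|Ru\|_X\le\|Tu\|_X+\|S_2u\|_X+\eta|A'|\le5\eta|A'|.
\]
This proves \eqref{local}.

Now choose a simple probability density $f'$ with $\|f-f'\|_1\le\eta$. By
exhaustion, $[0,1]$ splits, up to a null set, into countably many sets $A_i$
on which $f'$ has a constant value $t_i$ and which carry functions $u_i$ as
in \eqref{local}. Then $g=f'+\sum_it_iu_i$ is a probability density, and
\[
\|g-f\|_1\ge1-\eta,\qquad\|Rg-Rf\|_X\le(5+\|R\|)\eta .
\]
For small $\eta$ this gives (b).
\end{proof}

\begin{cor}\label{cor}
$L_1$ sign-embeds into $X$ but does not $G_\delta$-embed into $X$.
\end{cor}

\begin{proof}
We use the point of continuity argument of \cite{BR83}. Suppose that
$R\colon L_1\to X$ is a $G_\delta$-embedding, and let $K$ be the set of
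probability densities. Then $R(K)$ is a Polish space. The map
$R^{-1}\colon R(K)\to K$ is of the first Baire class, since preimages of
closed sets are $G_\delta$-sets. So it has a point of continuity, contrary to
Theorem~\ref{main}(b).
\end{proof}

\begin{cor}
No Banach space isomorphic to $L_1$ semi-embeds into $X$.
\end{cor}

\begin{proof}
A semi-embedding of a separable space is a $G_\delta$-embedding \cite{BR83},
and the latter notion is invariant under equivalent renorming.
\end{proof}

\section{Questions}

(1) If $L_1$ $G_\delta$-embeds into a Banach space, does it semi-embed into
that space? Our example says nothing about this remaining arrow.

(2) Can a space with the properties in Corollary~\ref{cor} have cotype $2$,
or at least finite cotype?

\end{document}
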